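# Expectation and Satisfaction Against a Simultaneous Opponent: Undecidability with One Reward and One Non-Absorbing State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Křetínská and Křetínský showed that expectation and satisfaction constraints on mean payoffs in a Markov decision process can be solved together by one linear program. We study the same problem when an opponent moves simultaneously with the controller. First, we show that it is undecidable for one fixed game with a single non-absorbing state, a single reward function, and one constraint of each kind. It remains undecidable for strict constraints and for finite-memory strategies. Second, we derive this from a theorem on repeated matrix games: for every rational discount factor there is a matrix with entries in $\mathbb Q^2$ for which the set of payoff vectors that can be guaranteed is undecidable. Third, we show that the exact value problem is undecidable in two classical zero-sum models with one hidden bit, namely discounted Aumann–Maschler games and mean-payoff Markov chain games.

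## 1 Introduction

**Two views on mean payoff.** A requirement on the long-run average reward of a stochastic system can bound its *expectation*, or the probability that it reaches a given level (*satisfaction*). Chatterjee, Křetínská and Křetínský [CKK17] imposed both kinds of requirement at once, as a model of risk-averse optimization. For Markov decision processes (MDPs), they characterized the realizable requirements by a linear program.

**Opponents.** An MDP presumes that the statistics of the environment are known. Without this assumption, the environment is treated as an opponent, and one obtains Shapley's stochastic games [Sha53]. There the two players choose their actions simultaneously, so the games are also called *concurrent*. In *turn-based* games only one player has a choice in each state.

**Our problem.** We ask whether the theory of [CKK17] extends to stochastic games. Its simplest quantitative case, *mono-quant*, has one reward function, one expectation constraint and one satisfaction constraint. In stopping games, either constraint alone is decidable. Both together are decidable if the game is also turn-based [BF16].

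**Motivation.** The question matters even with a single non-absorbing state, because it is then tied to three classical models.

- *Repeated games with vector payoffs.* Blackwell [Bla56] characterized the vectors that a player can guarantee in the long run. For discounted payoffs, approximation schemes are available [KLW24].
- *Repeated games with incomplete information.* Aumann and Maschler [AM95] found a formula for the undiscounted value. The discounted value can have a dense set of kinks, even with two hidden types [May67].
- *Markov chain games.* If the hidden type follows a Markov chain, the mean-payoff value exists [Ren06]. Determining it has proved difficult even in a symmetric example with two types and two actions [HRSV10, BQ17].

**The basic computational questions.** Can we decide whether given thresholds are realizable? Can we decide whether finite memory suffices? Can we describe or approximate the Pareto curve?

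**Our contributions.**

- *Algorithmic complexity.* Mono-quant realizability is $\Pi^0_1$-complete for a fixed game with one non-absorbing state and rewards $0,1,2$. The input consists only of two rational thresholds. Exact threshold problems are also undecidable for discounted games with two-dimensional payoffs, for discounted games with two hidden types, and for mean-payoff Markov chain games with two types.
- *Strategy complexity.* In the same fixed game, the existence of a finite-memory witness is undecidable, even for thresholds promised to be realizable.
- *Pareto curves.* The Pareto curve of this game is not semialgebraic, although it can be approximated in time polynomial in $1/\varepsilon$.

To our knowledge, undecidability was not known for two objectives, or for these two models of incomplete information.

**Technical contributions.** With two objectives and one state, the only place to store a computation is a point on a convex curve in the plane. Randomization mixes such points, which threatens any encoding. We first show that a matrix can be built from any finite list of affine rules for updating a belief about one bit. We then balance the rules so that a parabola solves the optimality equation. A computation perturbs the parabola only slightly, and the curvature of the parabola prevents any gain from mixing.

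**Related work.** Multiple mean-payoff objectives in MDPs are treated in [BBC+14, CKK17]. For turn-based games with multiple objectives, Chen et al. [CFK+13] proved undecidability for *deterministic* strategies. For randomized strategies, Brenguier and Forejt [BF16] proved decidability for two objectives in stopping games, and Ashok et al. [ACK+20] gave an approximation algorithm. Qualitative queries are studied in [GLM26]. Velner [Vel15] proved undecidability for Boolean combinations of mean-payoff conditions on game graphs. The classical undecidability results for partially observable MDPs [MHC03] encode an automaton in the hidden state space, whereas our hidden state is one bit.

We borrow several ideas. The opponent uses the splitting strategies of [AM95]. The controller maintains a target vector, as in dual games [DeM96] and self-generating payoff sets [APS90]. Encoding Post's problem by a squared difference comes from the theory of probabilistic automata [Paz71, Ber75]. Encoding counters by powers of primes goes back to Minsky [Min67].

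## 2 Preliminaries

### 2.1 Basic definitions

**Concurrent games.** A game has a finite set $S$ of states, an initial state, finite action sets $A$ (for the *controller*) and $B$ (for the *opponent*), and a rational transition function $S\times A\times B\to\mathit{Dist}(S)$. The players choose actions simultaneously and observe all past states and actions. The game is *stopping* if an absorbing state is reached almost surely under all strategies. For a reward function $r:S\to\mathbb Q$ and a run $s_0s_1\cdots$, let
$$\mathrm{lr}_{\inf}(r)=\liminf_{N\to\infty}\frac1N\sum_{t<N}r(s_t).$$

**Strategies.** A strategy maps histories to distributions over actions. We write $\sigma$ for strategies of the controller and $\tau$ for those of the opponent. A *finite-memory* strategy has a finite private memory, an initial distribution on it, a randomized next-move function, and an update function. As in [CKK17], the update may be stochastic or deterministic.

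**Vectors as lines.** We index the coordinates of $v\in\mathbb R^2$ by $k\in\{-1,1\}$ and identify $v$ with the affine function
$$v(x)=\tfrac{1-x}{2}\,v(-1)+\tfrac{1+x}{2}\,v(1).$$
Thus $v(x)$ is the expectation of $v(k)$ when $k$ has mean $x$. The tangent to the parabola at $x$ is the vector $T_x$ given by
$$T_x(x')=2xx'-x^2 .$$

**Repeated matrix games.** Let $R:A\times B\to\mathbb Q^2$ and $\beta\in(0,1)$. When the matrix $R$ is played repeatedly, the payoff vector is
$$\gamma(\sigma,\tau)=\mathbb E^{\sigma,\tau}\Big[\sum_{t\ge0}\beta^tR(a_t,b_t)\Big].$$
A strategy $\sigma$ *guarantees* $v$ if $\gamma(\sigma,\tau)\ge v$ in both coordinates for all $\tau$. It guarantees $v$ *strictly* if both inequalities are always strict.

**Hidden types.** The same matrix defines a zero-sum game with a hidden type $k_t\in\{-1,1\}$. The initial type has mean $x$. After each round the type flips with probability $(1-\lambda)/2$, so that $\mathbb E[k_{t+1}\mid k_t]=\lambda k_t$. The opponent observes the types, while the controller observes only actions. In round $t$ the controller receives $R(a_t,b_t)(k_t)$. We consider two settings, with $\beta$ and $\lambda$ rational.

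- *Discounted setting* ($0<\beta<1$, $\lambda=1$). This is the Aumann–Maschler game. The opponent can use a separate strategy for each type, so the $\beta$-discounted value is
$$\mathrm{val}(x)=\sup\{v(x)\mid v\text{ can be guaranteed}\}.\tag{1}$$
- *Average setting* ($\beta=1$, $0<\lambda<1$). This is the Markov chain game. Its *mean-payoff value* is the limit of the values of the $N$-round games with average payoff, started from $x=0$. The limit exists [Ren06].

### 2.2 Problem statement

> **Realizability (mono-quant).** Given a concurrent game, a reward function $r$ and rationals $\mathit{exp},\mathit{sat},\mathit{pr}$, decide whether there is a strategy $\sigma$ such that for all $\tau$
> $$\mathbb E^{\sigma,\tau}[\mathrm{lr}_{\inf}(r)]\ge\mathit{exp},\tag{EXP}$$
> $$\mathbb P^{\sigma,\tau}[\mathrm{lr}_{\inf}(r)\ge\mathit{sat}]\ge\mathit{pr}.\tag{SAT}$$

Such a $\sigma$ is a *witness*. *Strict realizability* requires the expectation and the probability to exceed their thresholds. The special case $\mathit{pr}=1$ is **(mono-qual)**. With several reward functions, one obtains the problem **(multi-qual)** and the variants of **(multi-quant)** defined in [CKK17].

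## 3 Solution

### 3.1 Previous results

In a stopping game, the mean payoff is almost surely the reward of the absorbing state reached. Hence (EXP) and (SAT) are two constraints on expected terminal payoffs. For MDPs the achievable pairs form a polyhedron [CKK17]. The algorithm of [BF16] rests on showing that the same holds for turn-based stopping games. Simultaneous moves destroy this property, as Example 4.3 shows.

### 3.2 Our results

**Theorem 3.1.** *For every rational $\beta\in(0,1)$ there is a fixed matrix $R$ with entries in $\mathbb Q^2$ such that:*

1. *Deciding whether a given $v\in\mathbb Q^2$ can be guaranteed is $\Pi^0_1$-complete.*
2. *Deciding whether it can be guaranteed strictly is $\Sigma^0_1$-complete.*
3. *Deciding whether it can be guaranteed with finite memory is $\Sigma^0_1$-hard, both for stochastic and for deterministic update.*
4. *Given rationals $x\in[-1,1]$ and $c$, deciding $\mathrm{val}(x)\ge c$ and deciding $\mathrm{val}(x)\le c$ are both $\Pi^0_1$-complete.*

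**Theorem 3.2.** *There is a fixed stopping game with one non-absorbing state, three absorbing states and one reward function for which **(mono-quant)** realizability with $\mathit{sat}=1$ is $\Pi^0_1$-complete. In this game, strict realizability is $\Sigma^0_1$-complete and finite-memory realizability is undecidable.*

**Theorem 3.3.** *Fix any rational $\lambda\in(0,1)$. Given $R$, it is undecidable whether the Markov chain game has non-negative mean-payoff value.*

### 3.3 Proof overview

Section 4 turns a system of rules on the interval $[-1,1]$ into a matrix. A policy for applying the rules gives an upper bound on the value. A convex function satisfying one inequality per rule gives a strategy for the controller.

Section 5 builds one rule system with two parts. In the first, a solution to Post's problem pushes $\mathrm{val}(x)$ below $x^2$, at a point $x$ that encodes the input. In the second, the halting of a counter machine lifts $\mathrm{val}(x)$ above $x^2$. In both parts, the query is the tangent $T_x$.

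Section 6 derives the hardness claims, apart from those on finite memory, which are proved in Section 7. Section 8 gives the upper bounds.

## 4 Proof of Theorem 3.1: A rule system induces a matrix game

We treat both settings together. For Theorems 3.1 and 3.2, the reader may take $\lambda=1$.

### 4.1 Rules and their matrix

A *rule* consists of a closed interval $J\subseteq[-1,1]$ (its *domain*, possibly a point), an affine *cost* $\ell$, and finitely many *branches* $(p_j,f_j)$. Each $p_j$ is a positive weight and each $f_j$ is an affine map. All data are rational, and we require
$$\sum_jp_j=1,\qquad \sum_jp_jf_j(x)=\lambda x,\qquad f_j(J)\subseteq[-\lambda,\lambda].\tag{2}$$
A *rule system* is a finite set of rules.

A rule system induces a matrix as follows. The opponent's actions are the branches, where branches of different rules count as different. Fix an integer $K\ge10$ that bounds $|\ell|$ on the domain of every rule. Let $\Pi$ be the set of families $(\pi_b)_{b\in B}$ of vectors in $[-K,K]^2$ such that every rule satisfies
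$$\sum_jp_j\,\pi_j\big(f_j(x)/\lambda\big)\le\ell(x)\qquad\text{for all }x\in J.\tag{3}$$
Both sides of (3) are affine in $x$, so only the endpoints of $J$ matter. Hence $\Pi$ is a rational polytope. It is non-empty, since all coordinates may be set to $-K$.

The controller's actions are the vertices of $\Pi$, and $R(\pi,b)=\pi_b$. A mixed action thus amounts to an arbitrary point of $\Pi$.

### 4.2 Policies and the opponent

A *policy* from $x_0$ generates a random sequence $x_0,x_1,\dots$. In step $t$ it selects, depending on the earlier branches, a rule whose domain contains $x_t$. Branch $j$ of this rule is then drawn with probability $p_j$, and $x_{t+1}=f_j(x_t)$. A policy must always have a rule to select. We write $\ell_t$ for the cost of the rule selected in step $t$.

**Lemma 4.1.** *Let the initial type have mean $x_0$. Every policy from $x_0$ yields a strategy of the opponent that ignores the controller's actions and ensures, for every $\sigma$ and $t$,*
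$$\mathbb E\big[R(a_t,b_t)(k_t)\big]\le\mathbb E\big[\ell_t(x_t)\big].$$

*Proof.* The opponent maintains the invariant that $k_t$ has conditional mean $x_t$, given the past actions. For the selected rule, put $y_j=f_j(x_t)/\lambda$. If the current type is $k$, the opponent plays branch $j$ with probability
$$p_j\,\frac{1+ky_j}{1+kx_t}.$$
By (2), this is a distribution. If the denominator vanishes, then type $k$ has probability zero and the choice is arbitrary.

The pair $(k,j)$ has conditional probability $p_j(1+ky_j)/2$. So branch $j$ has probability $p_j$, and given this branch, $k_t$ has mean $y_j$. The controller's action is conditionally independent of $(k_t,b_t)$. Hence the conditional expected payoff is $\sum_jp_j\pi_j(y_j)$ for some $\pi\in\Pi$, which is at most $\ell_t(x_t)$ by (3). Finally, $k_{t+1}$ has conditional mean $\lambda y_j=f_j(x_t)$, which restores the invariant. ∎

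### 4.3 Certificates and the controller

A *certificate* is a convex function $H:\mathbb R\to\mathbb R$ such that $H(x)=x^2$ for $|x|\ge1$ and every rule satisfies
$$H(x)\le\ell(x)+\beta\sum_jp_jH(f_j(x))\qquad\text{for all }x\in J.\tag{4}$$
The maximum of two certificates is a certificate.

Let $\mathcal L_H$ be the set of affine functions $v\le H$ with $v(\pm1)\ge-5$. They satisfy $|v|\le5$ on $[-1,1]$. On this interval, convexity gives $H\ge-1$ and confines the subgradients of $H$ to $[-2,2]$. Hence $\mathcal L_H$ contains every line supporting $H$ at a point of $[-1,1]$.

**Lemma 4.2.** *Let $H$ be a certificate. In the discounted setting, the controller can guarantee every $v\in\mathcal L_H$. In the average setting, it can ensure that the expected total payoff of the first $N$ rounds is at least $-10$, for all $N$.*

*Proof.* We claim that for every $v\in\mathcal L_H$ there are $\pi\in\Pi$ and $v_b\in\mathcal L_H$, for $b\in B$, such that
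$$v(y)=\pi_b(y)+\beta\,v_b(\lambda y)\qquad\text{for all }b\text{ and }y.\tag{5}$$

Fix a rule. The convex function
$$\Psi(x)=\ell(x)+\beta\sum_jp_jH(f_j(x))-v(x)$$
is non-negative on $J$ by (4). Let $x^*$ minimize it on $J$. Then $\Psi$ has a subgradient $\zeta$ at $x^*$ with $\zeta\cdot(x-x^*)\ge0$ on $J$. By the sum and chain rules for subgradients, there are lines $v_j$ supporting $H$ at $f_j(x^*)$ such that
$$\ell(x)+\beta\sum_jp_jv_j(f_j(x))-v(x)=\Psi(x^*)+\zeta\cdot(x-x^*)\ge0\qquad\text{on }J.$$
Define $\pi_j$ by (5). Its coordinates lie in $[-10,10]$, and (2) gives
$$\sum_jp_j\,\pi_j\big(f_j(x)/\lambda\big)=v(x)-\beta\sum_jp_jv_j(f_j(x))\le\ell(x)\qquad\text{on }J.$$
Distinct rules have distinct branches, so we can do this for all rules at once. This proves the claim.

The controller keeps a target $v^t\in\mathcal L_H$, starting with $v^0=v$. It plays the mixed action $\pi$ given by the claim for $v^t$, observes $b_t$, and takes the corresponding $v_{b_t}$ as $v^{t+1}$. By (5), against every opponent,
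$$\mathbb E[v^t(k_t)]=\mathbb E[R(a_t,b_t)(k_t)]+\beta\,\mathbb E[v^{t+1}(k_{t+1})].$$
So for either initial type $k$,
$$\mathbb E\Big[\sum_{t<N}\beta^tR(a_t,b_t)(k_t)\Big]=v(k)-\beta^N\,\mathbb E[v^N(k_N)].$$
Both assertions follow because the targets are bounded by $5$. ∎

**Example 4.3.** Let $\beta=\frac12$ and $\lambda=1$. On $[0,1]$, take the rule with cost $x-\frac12$ and branches $x\mapsto1$ and $x\mapsto2x-1$, each of weight $\frac12$. On $[-1,0]$, take its mirror image. Since
$$x-\tfrac12+\tfrac14\big(1+(2x-1)^2\big)=x^2,$$
the function $x^2$ satisfies (4) with equality. Every policy from $x$ therefore has discounted cost $x^2$, and the two lemmas give $\mathrm{val}(x)=x^2$. The Pareto curve is the parabolic arc $\{T_x\mid -1\le x\le1\}$. △

### 4.4 Balanced rules

The identity in the example is the familiar self-similarity of the parabola. We now arrange it around arbitrary branches of small weight. A rule is *balanced with surplus* $s\in\mathbb Q$ if
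$$\ell(x)+\beta\sum_jp_jf_j(x)^2=x^2+s.\tag{6}$$
For a balanced rule and $H(x)=x^2+D(x)$, inequality (4) becomes
$$D(x)\le s+\beta\sum_jp_jD(f_j(x)).\tag{7}$$
If a policy uses balanced rules with surpluses $s_0,s_1,\dots$, then (6) telescopes to
$$\mathbb E\Big[\sum_{t<N}\beta^t\ell_t(x_t)\Big]=x_0^2-\beta^N\mathbb E[x_N^2]+\mathbb E\Big[\sum_{t<N}\beta^ts_t\Big].\tag{8}$$

Call $F=\{x\mid\lambda/2\le|x|\le\lambda\}$ the *rest zone*. Let $c_0=\frac14$ in the discounted setting and $c_0=\lambda^2$ in the average setting.

An *instruction* consists of a domain $J$ on which $\lambda|x|\le c_0$, a surplus $s$, and a possibly empty list of branches $(p_j,f_j)$ with $f_j(J)\subseteq[-\lambda,\lambda]$. The two equations in (2) are not required.

**Lemma 4.4 (Completion).** *For every bound on the absolute slopes of the branches, there is $\epsilon_0>0$ with the following property. If an instruction respects this bound and has total weight at most $\epsilon_0$, then its domain can be cut into finitely many intervals, on each of which the instruction extends to a balanced rule with surplus $s$. All added branches map into $F$, and the construction is effective.*

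*Proof.* Fix a rational $c$ with $\max(c_0,\lambda/2)<c<\lambda$. Let $P=\sum_jp_j$, let $f_j'$ be the slope of $f_j$, and let $x_0\in J$ be rational. Put
$$m_0=\frac{\lambda x_0-\sum_jp_jf_j(x_0)}{1-P},\qquad m_1=\frac{\lambda-\sum_jp_jf_j'}{1-P},\qquad m_2=\frac{1/\beta-\sum_jp_j(f_j')^2}{1-P}.$$
As $P\to0$, these tend uniformly to $\lambda x_0$, $\lambda$ and $1/\beta$. In both settings $\lambda^2<1/\beta$. So for small $P$ we have $|m_0|<c$ and $0<m_1^2<m_2$.

Take independent random variables $U$ and $V$ as follows. The variable $U$ takes the values $\pm c$ and has mean $m_0$. The variable $V$ equals $m_2/m_1$ with probability $m_1^2/m_2$, and $0$ otherwise. Thus $\mathbb EV=m_1$ and $\mathbb EV^2=m_2$. For each of the four outcomes, add the branch
$$x\mapsto U+V\cdot(x-x_0),$$
whose weight is $1-P$ times the probability of the outcome.

Now the weights sum to $1$. The weighted mean of all the maps has slope $\lambda$ and value $\lambda x_0$ at $x_0$, so it equals $\lambda x$. The weighted mean of the squared slopes is $1/\beta$. Hence the quadratic terms in (6) cancel, and (6) defines an affine cost $\ell$.

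The points $\pm c$ are interior to $F$, and $V$ does not depend on $x_0$. So the new branches map a neighbourhood of $x_0$ into $F$, and the radius of this neighbourhood is independent of $x_0$. It remains to cut $J$ into intervals shorter than this radius. ∎

In the discounted setting, we also cover $F$ by *rest rules*. Cut each half of each component of $F$ into intervals of length at most $\beta/4$. For such an interval, let $x_0$ be its endpoint farther from the centre of the component. Use the branch $x\mapsto x_0+(x-x_0)/\beta$ with weight $\beta$, and the branch $x\mapsto x_0$ with weight $1-\beta$.

These branches stay in $F$, have mean $x$, and have mean squared slope $1/\beta$. So they form a balanced rule with surplus $0$. A policy that has entered $F$ can therefore stay there forever without further surplus.

## 5 Proof of Theorem 3.1: Undecidable problems induce a rule system

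### 5.1 Modes

The construction uses finitely many *modes*. We assign them pairwise disjoint closed rational intervals of a common length $L$ inside $(0,\lambda/4]$. For a mode $q$ and $y\in[0,1]$, let $\langle q,y\rangle$ be the point at relative position $y$ in the interval of $q$.

All weights below are fixed multiples of a small rational $\epsilon\in(0,1)$, and the slopes do not depend on $\epsilon$. So for small enough $\epsilon$, Lemma 4.4 completes all instructions. In the discounted setting, the rule system consists of the completed instructions of Sections 5.2 and 5.3, together with the rest rules. Its matrix is the matrix $R$ of Theorem 3.1.

### 5.2 Post's problem and values below the parabola

There are fixed alphabets $\Sigma_0\subseteq\Sigma$ and morphisms $g,h:\Sigma^*\to\{1,2\}^*$ for which the following problem is $\Sigma^0_1$-complete:

> Given $u\in\Sigma^*$, is there $w\in\Sigma_0^*$ with $g(wu)=h(wu)$?

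If so, we call $u$ *solvable*. To obtain this form, apply the standard reduction to the modified Post correspondence problem [Sip13, Section 5.2] to a universal machine, and encode the letters by binary blocks of equal length. This gives a fixed list $\Sigma_0$ of pairs and a starting pair that depends on the input. Add four letters, each contributing one digit to one side only, so that $u$ can spell any starting pair. Then reverse all words.

**A linear representation.** For $z\in\Sigma^*$, let $X(z)$ and $Y(z)$ be the numbers with ternary digits $g(z)$ and $h(z)$, least significant digit first. Put
$$\mathrm{score}(z)=2\big(X(z)-Y(z)\big)^2-1 .$$
The score is $-1$ if $g(z)=h(z)$, and positive otherwise.

Let $(m_q)_{q\in Q}$ be the twelve functions $\pm1,\pm X,\pm Y,\pm X^2,\pm XY,\pm Y^2$. We have $X(az)=X(a)+3^{|g(a)|}X(z)$, and similarly for $Y$. So there are non-negative integers $M_a(q,q')$ and $\alpha_q$ with
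$$m_q(az)=\sum_{q'}M_a(q,q')\,m_{q'}(z),\qquad\mathrm{score}(z)=\sum_q\alpha_q\,m_q(z).\tag{9}$$

**Words as points.** Choose pairwise disjoint closed rational intervals $I_a\subset(0,1)$, for $a\in\Sigma\cup\{\bot\}$, of a common length $\theta$. For $a\in\Sigma$, let $\varphi_a$ be the increasing affine map taking $[0,1]$ onto $I_a$. Extend this to words by $\varphi_{az}=\varphi_a\circ\varphi_z$, where the empty word $\emptyset$ gives the identity.

Let $y_\emptyset$ be the centre of $I_\bot$, and let $y_z=\varphi_z(y_\emptyset)$. The intervals $\varphi_z(I_\bot)$ are pairwise disjoint. We require $\epsilon\le\theta^2/(2M)$, where $M$ is the largest row sum of the matrices $M_a$.

**Instructions.** The modes of this part are the elements of $Q$ and one further mode $*$. Branches of weight zero are omitted.

| Instruction | Domain | Branches | Weights |
|---|---|---|---|
| $\mathrm{push}_a$, $a\in\Sigma_0$ | all $\langle *,y\rangle$ | $\langle *,\varphi_a(y)\rangle$ | $\epsilon/\beta$ |
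| $\mathrm{test}$ | all $\langle *,y\rangle$ | $\langle q,y\rangle$ for $q\in Q$ | $\epsilon\alpha_q/\beta$ |
| $\mathrm{pop}_{q,a}$, $a\in\Sigma$ | all $\langle q,\varphi_a(y)\rangle$ | $\langle q',y\rangle$ for $q'\in Q$ | $\epsilon M_a(q,q')/\beta$ |
| $\mathrm{end}_q$ | the point $\langle q,y_\emptyset\rangle$ | none | |

The instruction $\mathrm{end}_q$ has surplus $\kappa\,m_q(\emptyset)$, where the rational $\kappa>0$ is fixed in the proof of Lemma 5.2. All other surpluses are $0$. The input $u$ is represented by the rational point $x_u=\langle *,y_u\rangle$.

**Lemma 5.1.** *If $u$ is solvable, there is a way to apply the rules from $x_u$ that reaches $F$ within a bounded number of steps and collects a negative expected surplus $\mathbb E[\sum_t\beta^ts_t]$ until then.*

*Proof.* Let $w\in\Sigma_0^*$ satisfy $g(wu)=h(wu)$. As long as $F$ has not been reached, push the letters of $w$ from last to first, apply test, pop all letters, and apply end.

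By (9) and induction on $|z|$, the expected surplus collected from $\langle q,y_z\rangle$ is $\kappa\epsilon^{|z|}m_q(z)$. From $x_u$ it is therefore
$$\kappa\,\epsilon^{|w|+1+|wu|}\,\mathrm{score}(wu)<0.\qquad∎$$

For the converse we must exclude all strategies of the opponent, including those that do not follow the rules. A single certificate does this for all inputs.

**Lemma 5.2.** *There is a certificate $H$ that equals $x^2$ outside the intervals of the modes in $Q\cup\{*\}$. For every unsolvable $u$, it satisfies $H(x_u)=x_u^2$ and $T_{x_u}\in\mathcal L_H$.*

*Proof.* *Smooth interpolation.* Let $\psi$ be a $C^2$ function that is supported in $I_\bot$ and equals $1$ near $y_\emptyset$. Define
$$E_q(y)=\sum_{z\in\Sigma^*}\epsilon^{|z|}\,m_q(z)\,\psi\big(\varphi_z^{-1}(y)\big),\qquad E=\sum_q\alpha_qE_q .$$
The terms with $|z|=n$ have disjoint supports and satisfy $|m_q(z)|\le M^n$. So their sum has $C^2$-norm at most
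$$(\epsilon M/\theta^2)^n\,\|\psi\|_{C^2}\le2^{-n}\|\psi\|_{C^2}.$$
Thus $E_q$ is a $C^2$ function, and it vanishes near $0$ and $1$. By (9) and the disjointness of the supports, we have for $y\in[0,1]$
$$E_q(\varphi_a(y))=\epsilon\sum_{q'}M_a(q,q')E_{q'}(y),\tag{10}$$
and for all words $z$
$$E_q(y_z)=\epsilon^{|z|}m_q(z),\qquad E_q'(y_z)=0.\tag{11}$$
Fix $\kappa$ so small that $\kappa|E''|\le2L^2$ and $\kappa|E_q''|\le2L^2$ for all $q$.

*Definition of $H$.* Let
$$\Gamma=\{y\in[0,1]\mid E(\varphi_w(y))\ge0\text{ and }E'(\varphi_w(y))=0\text{ for all }w\in\Sigma_0^*\}.$$
This set is closed, and $\varphi_a(\Gamma)\subseteq\Gamma$ for $a\in\Sigma_0$. It contains $0$ and $1$ by (10). It contains $y_u$ for every unsolvable $u$ by (11).

Let $d(y)$ be the distance from $y$ to $\Gamma$. Put $H(x)=x^2+D(x)$, where
$$D(\langle q,y\rangle)=\kappa E_q(y)\quad(q\in Q),\qquad D(\langle *,y\rangle)=-L^2d(y)^2,$$
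and $D=0$ elsewhere.

*Convexity.* Near the interval of a mode $q\in Q$, the function $H$ is $C^2$, and $H''\ge0$ by the choice of $\kappa$. Near the interval of $*$, it equals
$$x^2-\mathrm{dist}(x,C)^2=\sup_{x'\in C}T_{x'}(x),$$
where $C$ consists of the points $\langle *,y\rangle$ with $y\in\Gamma$ and all points outside that interval. A supremum of affine functions is convex. Elsewhere $H(x)=x^2$. So $H$ is locally convex, hence convex.

*Inequality (7).* Added branches contribute nothing, because $D=0$ on $F$.

- For pop, (7) holds with equality by (10).
- For end, it holds with equality by (11).
- For push, it follows from $d(\varphi_a(y))\le\theta\,d(y)$.
- For test, Taylor's theorem at a nearest point of $\Gamma$ gives $\kappa E(y)\ge-L^2d(y)^2$. Hence $\epsilon\kappa E(y)\ge D(\langle *,y\rangle)$, as required.
- For the rest rules and the rules of Section 5.3, both sides of (7) are zero.

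Finally, let $u$ be unsolvable. Then $D(x_u)=0$, and $D(x)\ge-(x-x_u)^2$ near $x_u$. So $T_{x_u}$ supports $H$ at $x_u$ locally, and by convexity also globally. ∎

### 5.3 Counter machines and values above the parabola

This part is used only in the discounted setting. Fix a deterministic two-counter machine for which halting from a given configuration is $\Sigma^0_1$-complete [Min67]. By simulating a universal machine that also counts its steps, we may assume that the counters are unbounded along the non-halting runs used in the reduction.

We name the counters $2$ and $3$, and represent the configuration $(q,n_2,n_3)$ by the point $\langle q,2^{-n_2}3^{-n_3}\rangle$. The modes are the locations of the machine and three *checkers* $C_{\{2\}}$, $C_{\{3\}}$ and $C_{\{2,3\}}$. All weights are $\epsilon$ and all surpluses are $0$. The halting location has no instruction.

| Mode | Domain | Branches |
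|---|---|---|
| $q$: increment $i$, go to $q'$ | $0\le y\le1$ | $\langle q',y/i\rangle$, $\langle C_{\{2,3\}},y/i\rangle$ |
| $q$: if $n_i>0$, decrement it and go to $q'$ | $0\le y\le1/i$ | $\langle q',iy\rangle$, $\langle C_{\{2,3\}},iy\rangle$ |
| the same $q$: otherwise go to $q''$ | $0\le y\le1$ | $\langle q'',y\rangle$, $\langle C_{\{2,3\}\setminus\{i\}},y\rangle$ |
| $C_Z$, one instruction for each $i\in Z$ | $0\le y\le1/i$ | $\langle C_Z,iy\rangle$ |
| $C_Z$ | $y=1$ | none |

We define the *doomed* points of these modes inductively. A point is doomed if every instruction applicable to it has a branch leading to a doomed point. In particular, a point with no applicable instruction is doomed.

In a checker, a positive $y$ at least doubles in each step. Hence for $y>0$, the point $\langle C_Z,y\rangle$ is not doomed exactly when $1/y$ is a product of powers of the primes in $Z$.

Consequently, at a point representing a configuration, the wrong outcome of a zero test is either inapplicable or has a doomed checker branch. The correct instruction has no doomed checker branch. So the point is doomed if and only if the machine halts from that configuration.

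**Lemma 5.3.** *Let $x$ be a point in one of these modes. Then $T_x$ can be guaranteed, and:*

1. *If $x$ is not doomed, some policy from $x$ has expected discounted cost $x^2$.*
2. *If $x$ is doomed, then $T_x+\delta$ can be guaranteed for some $\delta>0$.*

*Proof.* Let $H$ be the certificate of Lemma 5.2. It is convex and coincides with the parabola near $x$. Hence $T_x\le H$, with equality only at $x$. By Lemma 4.2, $T_x$ can be guaranteed.

For (1), always select an instruction with no doomed successor, and use the rest rules in $F$. All surpluses are zero, so (8) gives the claim.

For (2), we show by induction on the definition of doomed points that some certificate dominates $T_x+\delta$, for some $\delta>0$. For each instruction applicable to $x$, take a doomed successor $x'$. By induction, there is a certificate that exceeds the parabola at $x'$. Let $H_1$ be the maximum of $H$ and these finitely many certificates.

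Consider any rule of the system, and put
$$\Phi=\ell+\beta\sum_jp_j\,H_1\circ f_j .$$
At the points of its domain other than $x$, we have $\Phi\ge H_1\ge H>T_x$. If $x$ is in the domain, then $H_1$ is at least the parabola at all successors of $x$, and exceeds it at one of them. So (6) gives $\Phi(x)>x^2=T_x(x)$.

The domains are compact and finitely many. Hence there is $\delta>0$ such that $T_x+\delta\le\Phi$ on the domain of every rule. If also $\delta\le(1-|x|)^2$, then $\max(H_1,T_x+\delta)$ is a certificate. This completes the induction, and Lemma 4.2 yields (2). ∎

## 6 Algorithmic complexity

This section proves the hardness claims. The matching upper bounds follow from Proposition 8.1.

### 6.1 Repeated matrix games and Aumann–Maschler games

Let $u\in\Sigma^*$. If $u$ is unsolvable, then $T_{x_u}$ can be guaranteed by Lemmas 5.2 and 4.2. In particular, $\mathrm{val}(x_u)\ge x_u^2$.

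If $u$ is solvable, follow Lemma 5.1 and then use the rest rules. By (8), this policy has expected discounted cost below $x_u^2$. Lemma 4.1 gives $\mathrm{val}(x_u)<x_u^2$, so by (1) the vector $T_{x_u}$ cannot be guaranteed. Thus
$$u\text{ is unsolvable}\iff T_{x_u}\text{ can be guaranteed}\iff\mathrm{val}(x_u)\ge x_u^2 .$$

Now let $x$ represent a configuration of the counter machine. If the machine halts, Lemma 5.3(2) shows that $T_x$ can be guaranteed strictly and that $\mathrm{val}(x)>x^2$.

If it does not halt, then by Lemmas 5.3(1) and 4.1 the opponent can hold every $\sigma$ to at most $x^2=T_x(x)$, on average over the two types. So for some type $k$, the payoff is at most $T_x(k)$. Thus
$$\text{the machine halts}\iff T_x\text{ can be guaranteed strictly}\iff\mathrm{val}(x)>x^2 .$$

This proves the hardness claims in items 1, 2 and 4 of Theorem 3.1.

### 6.2 Hardness of (mono-quant)

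*Proof of Theorem 3.2.* Take the matrix $R$ of Theorem 3.1, and let $\eta=1/(9K)$. The game has an initial state with reward $0$, and three absorbing states with rewards $0,1,2$.

Suppose the players choose $a$ and $b$ in the initial state, and write $v=R(a,b)$. With probability $\beta$, the play stays in the initial state. Otherwise it is absorbed, and the rewards $0,1,2$ have the respective conditional probabilities
$$\tfrac13-\eta\,v(-1),\qquad\tfrac13+\eta\big(2v(-1)-v(1)\big),\qquad\tfrac13+\eta\big(v(1)-v(-1)\big).$$
These numbers are non-negative and sum to $1$. Under this distribution, the reward is at least $1$ with probability $\frac23+\eta\,v(-1)$, and its mean is $1+\eta\,v(1)$.

Up to absorption, strategies in this game are exactly strategies in the repeated matrix game, with the same memory. Summing over the time of absorption gives
$$\mathbb P^{\sigma,\tau}[\mathrm{lr}_{\inf}(r)\ge1]=\tfrac23+\eta(1-\beta)\,\gamma(\sigma,\tau)(-1),$$
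$$\mathbb E^{\sigma,\tau}[\mathrm{lr}_{\inf}(r)]=1+\eta(1-\beta)\,\gamma(\sigma,\tau)(1).$$
Hence $\sigma$ guarantees $T_x$ if and only if it is a witness for
$$\mathit{sat}=1,\qquad\mathit{pr}=\tfrac23+\eta(1-\beta)T_x(-1),\qquad\mathit{exp}=1+\eta(1-\beta)T_x(1).$$
The same holds with strict inequalities. All hard instances of Theorem 3.1 have the form $T_x$, so the theorem follows. ∎

Taking the indicator of $r\ge1$ as a second reward function turns (SAT) into an expectation constraint. So **(multi-qual)** is also undecidable, already with two reward functions and trivial satisfaction thresholds.

### 6.3 Hardness of Markov chain games

*Proof of Theorem 3.3.* We work in the average setting. Given $u$, take the instructions of Section 5.2, and add *restart* instructions on both components of $F$ and at the point $0$. A restart has surplus $0$ and a single branch, the constant map to $x_u$, of weight $\epsilon$.

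These domains are allowed, because $\lambda|x|\le\lambda^2=c_0$ on them. Complete all instructions by Lemma 4.4. The constants $\epsilon$ and $\kappa$ do not depend on $u$, so the resulting matrix is computable from $u$.

Suppose $u$ is unsolvable. The function $H$ of Lemma 5.2 satisfies (7) for the rules of Section 5.2. It also satisfies (7) for the restart rules, because $D$ vanishes on $F$, at $0$ and at $x_u$. So $H$ is a certificate, and by Lemma 4.2 the mean-payoff value is non-negative.

Suppose $u$ is solvable. From $0$, apply restart rules until $x_u$ is reached, follow Lemma 5.1 until $F$ is reached, and repeat. The segments between successive restarts at $x_u$ are independent and identically distributed. They have finite expected length and negative expected surplus. By the renewal-reward theorem,
$$\lim_{N\to\infty}\frac1N\,\mathbb E\Big[\sum_{t<N}s_t\Big]<0 .$$
By (8) and Lemma 4.1, the mean-payoff value is negative. ∎

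Both endpoints of the range of $\lambda$ must be excluded. For $\lambda=0$, the value is that of a finite one-round game. For $\lambda=1$, it is given by the formula of Aumann and Maschler [AM95], which is definable in the first-order theory of the reals.

### 6.4 Solution to (mono-qual)

The remaining case of [CKK17] follows from classical results.

**Proposition 6.1.** *In stopping concurrent games, **(mono-qual)** realizability is decidable.*

*Proof.* Call an absorbing state *bad* if its reward is below $\mathit{sat}$. Compute the largest set $W$ of non-bad states in each of which some controller action keeps the play in $W$ against all actions of the opponent. A strategy satisfies (SAT) with $\mathit{pr}=1$ exactly when the initial state is in $W$ and the strategy uses only such actions on the histories it can produce.

The restricted game is a stopping game with the single objective (EXP). It has optimal strategies, and its values are the unique solution of Shapley's equations [Sha53]. So the value can be compared with $\mathit{exp}$ in the first-order theory of the reals. ∎

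## 7 Strategy complexity

We now prove item 3 of Theorem 3.1. Recall from Lemma 5.3 that the vectors in the next lemma can always be guaranteed by some strategy.

**Lemma 7.1.** *Let $x$ represent an input configuration of the counter machine. If the machine halts, a finite-memory strategy with deterministic update guarantees $T_x$. If it does not halt, no finite-memory strategy guarantees $T_x$, even with stochastic update.*

*Proof.* If the machine halts, some strategy guarantees $T_x+\delta$. Follow it for $N$ rounds, where $2K\beta^N/(1-\beta)\le\delta$, and play a fixed action afterwards. This guarantees $T_x$ and stores only finitely many histories.

Suppose the machine does not halt, and that a finite-memory strategy guarantees $T_x$. When the opponent plays $b$, the distribution $\mu$ of the memory changes to $\mu P_b$, for a fixed stochastic matrix $P_b$.

Let $G_\mu(k)$ be the infimum of coordinate $k$ of the payoff, over all fixed sequences of opponent actions, when the memory starts in distribution $\mu$. This is an infimum of uniformly bounded linear functions of $\mu$, so $G_\mu$ is continuous in $\mu$. If $\pi$ is the mixed action played under $\mu$, then
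$$G_\mu\le\pi_b+\beta\,G_{\mu P_b}\quad\text{on }[-1,1],\qquad\text{for every }b.\tag{12}$$

Call a point *safe* if it lies in $F$, or lies in a mode of Section 5.3 and is not doomed. Given the type, the strategy of Lemma 4.1 is a mixture of fixed sequences. So Lemma 5.3(1) and the rest rules give $G_\mu(x')\le x'^2$ for all $\mu$ and all safe $x'$.

Call a pair $(\mu,x')$ *tight* if $x'$ is safe and $G_\mu(x')=x'^2$. The initial memory distribution forms a tight pair with $x$.

Tightness is preserved along every rule whose successors are all safe. Indeed, if $(\mu,x')$ is tight, then (2), (12), (3) and (6) give
$$x'^2=\sum_jp_jG_\mu(f_j(x'))\le\ell(x')+\beta\sum_jp_jG_{\mu P_j}(f_j(x'))\le\ell(x')+\beta\sum_jp_jf_j(x')^2=x'^2 .$$
Equality must hold throughout, so every pair $(\mu P_j,f_j(x'))$ is tight.

One of the counters is unbounded along the run, say counter $2$. Write $z_n=\langle C_{\{2,3\}},2^{-n}\rangle$. Follow the run, enter the checker at an increment, and multiply by $3$ until only a power of $2$ remains. This yields tight pairs $(\mu_n,z_n)$ for infinitely many $n$.

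The doubling instruction of this checker was cut into finitely many rules. One of them covers all $z_n$ with $n\ge i$, for some $i$. Let $P$ be the memory matrix of its doubling branch. Then $(\mu_nP^{n-j},z_j)$ is tight whenever $i\le j\le n$.

Since $P$ is a finite stochastic matrix, there is $e\ge1$ with $P^{n+e}-P^n\to0$. So along a subsequence of $n$, the three distributions $\mu_nP^{n-j}$, for $j\in\{i,i+e,i+2e\}$, converge to a common limit $\mu$. By continuity, the line $G_\mu$ meets the parabola at the three distinct points $z_i$, $z_{i+e}$ and $z_{i+2e}$. This is impossible. ∎

## 8 Pareto curve approximation and complexity summary

The upper bounds follow from the usual truncation argument.

**Proposition 8.1.** *In stopping concurrent games, realizability of finitely many expectation and satisfaction constraints is in $\Pi^0_1$, and strict realizability is in $\Sigma^0_1$. For the game of Theorem 3.2, the Pareto curve can be approximated within $\varepsilon$ in time polynomial in $1/\varepsilon$.*

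*Proof.* Each constraint bounds an expected terminal payoff from below. Let $\Delta_i(\sigma,\tau)$ be the $i$-th payoff minus its threshold, and define the *margin*
$$\Delta=\sup_\sigma\inf_\tau\min_i\Delta_i(\sigma,\tau).$$
The probability of not being absorbed within $N$ rounds decays at a computable exponential rate, uniformly over all strategies. So the payoffs are continuous on the compact spaces of strategies, and the extrema are attained. Hence realizability means $\Delta\ge0$, and strict realizability means $\Delta>0$.

Truncate the game after $N$ rounds. Its margin is the value of a finite zero-sum game with perfect recall, in which the opponent first chooses $i$ in secret. This value is computable by a linear program of size exponential in $N$ [KMS96]. Taking $N=O(\log(1/\varepsilon))$ approximates $\Delta$ within $\varepsilon$, which gives both upper bounds. Applying this to a grid of threshold pairs approximates the Pareto curve. ∎

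The same truncation applies to repeated matrix games and approximates $\mathrm{val}(x)$. This completes the proofs of Theorems 3.1 and 3.2.

**Remark 8.2.** By Lemma 5.3, in the mode $C_{\{2\}}$ we have $\mathrm{val}(x)=x^2$ exactly at the relative positions $0$ and $2^{-n}$, $n\ge0$. This set has infinitely many components. So $\mathrm{val}$ is not semialgebraic, and by (1) neither is the Pareto curve. △

The table compares the two models. Here $n$ is the number of reward functions.

| Case | MDPs [CKK17] | Stopping concurrent games |
|---|---|---|
| (mono-qual) | polynomial | decidable |
| (mono-quant) | polynomial | $\Pi^0_1$-complete |
| (multi-qual) | polynomial | $\Pi^0_1$-complete |
| (multi-quant-joint) | polynomial | $\Pi^0_1$-complete |
| (multi-quant-conjunctive), also with a joint constraint | polynomial in the MDP and $2^n$ | $\Pi^0_1$-complete |

## 9 Conclusion

Against a simultaneous opponent, the combination of expectation and satisfaction is undecidable with one reward function and one non-absorbing state. Within stopping games, the problem becomes decidable if either constraint is dropped, if satisfaction is required almost surely, or if the players move in turns. The same construction rules out an exact algorithm for discounted Aumann–Maschler games and for mean-payoff Markov chain games, already with two types.

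The reduction depends on simultaneous moves, so it does not address turn-based games with three or more objectives. Our matrices are also large. We do not know whether undecidability persists when each player has two actions, as in the example studied in [HRSV10, BQ17].
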